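\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Nef line bundles in families of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nefness is Zariski open in smooth families of complex projective
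surfaces for line bundles of square zero and genus at most three, and bound its
possible failure in higher genus. We give applications to Nagata's inequality
and to Seshadri constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are complex and irreducible, points are closed, and the topology is
the Zariski topology.

\begin{definition}\label{familydef}
A \emph{family of surfaces} is a smooth projective morphism $\cX\to S$ onto a
variety $S$ whose fibres $X_s$ are connected surfaces. Write $K$ for the
relative canonical class. Given a line bundle $L$ on $\cX$, its \emph{nef
locus} is the set of $s\in S$ such that $L|_{X_s}$ is nef, and its \emph{genus}
is
\[
p(L)=1+\tfrac12(L^2+K\cdot L).
\]
Intersection numbers are always computed on a fibre.
\end{definition}

The complement of the nef locus is a countable union of closed subsets, see
\cite{Laz}, Proposition~1.4.14. Whether a finite union always suffices is an
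open question in characteristic zero, already for surfaces. Lesieutre
\cite{Le} showed that it does not if $L$ is allowed real coefficients. His
example lives on the blowup of $\PP^2$ at ten points, and he observed that no
example with $L$ a line bundle seemed to be known. In positive characteristic
there are such examples, see \cite{La15}.

For surfaces the difficult case is that of a line bundle with $L^2=0$, no
multiple of which is effective on a very general fibre. There is then no
effective divisor whose components account for the curves on which $L$ can
become negative. The classical instance is Nagata's class $4\ell-E_1-\cdots-E_{16}$
on the blowup of the plane at sixteen points \cite{Na}, which has genus three.
We answer the question up to this genus:

\begin{theorem}\label{main}
Let $\cX\to S$ be a family of surfaces and $L$ a line bundle on $\cX$.

{\bf Openness:} If $L^2\neq0$, or if $L^2=0$ and $p(L)\le3$, then the nef locus
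of $L$ is open.

{\bf Weak openness:} Suppose $L^2=0$ and $p(L)\ge4$, and fix an integer $g_0$.
Then the nef locus is contained in an open set $U\subset S$ such that, for all
$s\in U$:
\begin{enumerate}
\item $L\cdot C\ge-(p(L)-1)/3$ for every reduced curve $C\subset X_s$. In
particular $L$ is negative on at most $(p(L)-1)/3$ irreducible curves in $X_s$.
\item $L\cdot C\ge0$ for every irreducible curve $C\subset X_s$ of geometric
genus at most $g_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This falls short of a full answer. We do not decide openness when $L^2=0$ and
$p(L)\ge4$, or in higher dimension. Remark~\ref{obstacle} describes what is
missing for surfaces. The case $L^2\ne0$ is standard and is included for
completeness. Note that (2) excludes, in every genus, the mechanism of
\cite{Le}, where nefness is destroyed by rational curves.
\end{remark}

For Nagata's class the proof can be made explicit. Nagata's theorem concerns
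very general points. In its non-strict form it turns out to require only
finitely many conditions:

\begin{theorem}\label{sixteen}
Let $x_1,\dots,x_{16}$ be any distinct points of $\PP^2$. An irreducible curve
of degree $d$ whose multiplicities $m_i$ at the $x_i$ satisfy $\sum m_i>4d$ has
$d<9000$. The configurations for which every plane curve satisfies
$\sum m_i\le4d$ form a non-empty open subset of $(\PP^2)^{16}$.
\end{theorem}

The same question arises for Seshadri constants. For a nef line bundle $A$ on a
smooth projective surface $Y$, let
\[
\varepsilon(A,y)=\inf_{C\ni y}\frac{A\cdot C}{\mult_yC},
\]
with $C$ running over irreducible curves. Three known results each leave a
possibly infinite set of exceptions. Oguiso \cite{Og} proved that in a
polarized family the numbers $\varepsilon(A,y)$ can accumulate only at
$\sqrt{A^2}$. Ein and Lazarsfeld \cite{EL} proved that for $A$ ample the set of
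$y$ with $\varepsilon(A,y)<1$ is countable, and finite if $A^2>1$. Bauer and
Szemberg \cite{BS} proved that on a minimal surface of general type a value
$\varepsilon(K_Y,y)\in(0,1)$ has the form $(m-1)/m$, and left open whether all
$m$ occur. We obtain finiteness in low genus in the first two situations, and
answer the last question in the negative.

\begin{theorem}\label{seshadri}
\leavevmode
\begin{enumerate}
\item Let $\cY\to T$ be a family of surfaces and $A$ a relatively ample line
bundle with $A^2=e^2$, where $e$ is a positive integer and $K\cdot A+e\le4$.
Then the Seshadri constants of $A$, at all points of all fibres, form a finite
set.
\item Let $A$ be an ample line bundle on a smooth projective surface $Y$ with
$A^2=1$ and $p(A)\le3$. Then $\varepsilon(A,y)=1$ for all but finitely many
$y\in Y$.
\item Let $Y$ be a minimal surface of general type. If
$0<\varepsilon(K_Y,y)<1$, then $\varepsilon(K_Y,y)=(m-1)/m$ for an integer
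$m\le72$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in \S\ref{opensection} by comparing two estimates.
Suppose $L^2=0$, and let $C$ be an irreducible curve with $L\cdot C<0$ whose
degree is $k$ times that of $L$. Since $L\cdot C$ is an integer, the Hodge index
theorem gives $-C^2\ge2k$. On the other hand, the orbifold
Bogomolov--Miyaoka--Yau inequality gives
$-C^2\le\frac13kK\cdot L+O(\sqrt k)$. For $K\cdot L<6$ these are incompatible
once $k$ is large.

The second estimate is the subject of \S\ref{negativesection}. On a fixed
surface of non-negative Kodaira dimension it goes back to Miyaoka \cite{Mi}, and
Ciliberto and Roulleau \cite{CR} drew its consequences for negative curves.
Related bounds on $C^2$ are in \cite{B+}, \cite{Ha}. We need it uniformly in
families and on ruled surfaces, and deduce it from a theorem of Langer
\cite{La03}.

\section{Negative curves in a family}\label{negativesection}

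Let $X$ be a smooth projective surface, with canonical class $K$, and set
$\delta=3c_2(X)-K^2$. For an irreducible curve $C\subset X$ we write
\[
\gamma=K\cdot C,\qquad n=-C^2,
\]
and denote by $g$ its geometric genus and by $m_P$ its multiplicity at a point
$P$. Sums over $P$ run over the singular points of $C$. Adjunction gives
\begin{equation}\label{adjunction}
2g+\sum_Pm_P(m_P-1)\le\gamma-n+2.
\end{equation}

We use the following special case of Langer's inequality.

\begin{theorem}[\cite{La03}, Theorem~0.3]\label{langer}
Let $\alpha\in(0,1]$ be rational. Suppose that $(X,\alpha C)$ is log canonical
and that a positive multiple of $K+\alpha C$ is effective. Let $r_P$ be the
number of analytic branches of $C$ at $P$. Then
\[
(K+\alpha C)^2\le3\Big(c_2(X)+\alpha(2g-2)
+\sum_P\big(\alpha r_P-\alpha m_P+\tfrac14\alpha^2m_P^2\big)\Big).
\]
\end{theorem}

As recalled there, $(X,\alpha C)$ is log canonical if $\alpha m_P\le1$ for all
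$P$.

\begin{lemma}\label{basic}
Let $C\subset X$ be irreducible with $C^2<0$. Let $q$ be a positive integer such
that $m_P\le q$ for all $P$ and $K+C/q$ is big. Then
\begin{align}
\Big(3-\frac1q\Big)n&\le\gamma+q\delta,\label{first}\\
2\gamma&\le6(g-1)+q\delta+\frac{3(\gamma+2)}{2q}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=\sum_Pm_P(m_P-1)$. At a singular point $r_P\le m_P$ and
$m_P^2\le2m_P(m_P-1)$. So Theorem~\ref{langer} with $\alpha=1/q$, multiplied by
$q$, yields
\[
2\gamma-\frac nq\le q\delta+6(g-1)+\frac{3\sigma}{2q}.
\]
By \eqref{adjunction}, the last two terms have sum at most
$3(2g-2+\sigma)\le3(\gamma-n)$. This is \eqref{first}. Again by
\eqref{adjunction} we have $\sigma\le\gamma-n+2$. As $n>0$, it follows that
\[
\frac nq+\frac{3\sigma}{2q}\le\frac{3(\gamma+2)}{2q},
\]
which gives \eqref{second}.
\end{proof}

\begin{proposition}\label{uniform}
Let $\cX\to S$ be a family of surfaces and $H$ a relatively ample line bundle.
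There is a constant $c>0$ such that every irreducible curve $C$ with $C^2<0$, in
any fibre, satisfies
\begin{enumerate}
\item $-3C^2\le K\cdot C+c\sqrt{H\cdot C}$,
\item $K\cdot C\le3g+c\sqrt{H\cdot C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $a>0$ with $aH-K$ relatively ample, and put $d=H\cdot C\ge1$. Then
$\gamma\le ad$, and $1\le n\le\gamma+2$ by \eqref{adjunction}. Let
\[
q=\big\lceil\sqrt{\gamma+2}\,\big\rceil+1.
\]
By \eqref{adjunction} we have $(m_P-1)^2\le\gamma+2$, so $m_P\le q$ for all $P$.
Also $n\le\gamma+2\le q^2$. Hence
\[
\Big(K+\frac Cq\Big)^2\ge K^2-1+\frac{2\gamma}q,\qquad
\Big(K+\frac Cq\Big)\cdot H\ge K\cdot H+\frac{\gamma}{aq}.
\]
The numbers $K^2$, $K\cdot H$ and $\delta$ do not depend on the fibre, and
$\gamma/q\to\infty$ as $\gamma\to\infty$. So there is a constant $\gamma_0$,
depending only on the family, such that both right hand sides are positive when
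$\gamma\ge\gamma_0$.

For $\gamma\ge\gamma_0$ the class $K+C/q$ is thus big, by Riemann--Roch, and
Lemma~\ref{basic} gives
\[
3n\le\gamma+q(|\delta|+1),\qquad 2\gamma\le6g+q\big(|\delta|+\tfrac32\big).
\]
Since $q\le(\sqrt{a+2}+2)\sqrt d$, both assertions follow in this case. For
$\gamma<\gamma_0$ the integers $\gamma$ and $n$ take finitely many values, and it
suffices to enlarge $c$.
\end{proof}

\section{The openness theorem}\label{opensection}

Fix a family of surfaces $\cX\to S$ and a relatively ample line bundle $H$. The
\emph{degree} of a curve $C$ in a fibre is $H\cdot C$. Until the proof of
Theorem~\ref{main}, we allow $L$ to be any element of $\Pic(\cX)\otimes\RR$ with
\begin{equation}\label{positive}
L^2\ge0,\qquad L\cdot H>0.
\end{equation}

\begin{definition}
A curve $C\subset X_s$ is \emph{$L$-negative} if it is non-empty and reduced,
and $L\cdot C_i<0$ for each of its irreducible components $C_i$.
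\end{definition}

\begin{lemma}\label{definite}
The components of an $L$-negative curve have negative definite intersection
matrix. In particular their number is at most the second Betti number $b_2$ of
the fibres.
\end{lemma}

\begin{proof}
Let $G\ne0$ be a combination of the components with non-negative real
coefficients. Then $G\cdot H>0$ and $G\cdot L<0$. If $G^2\ge0$, then $G$ and $L$
both lie in the closure of the positive cone, and $G\cdot L\ge0$ by the Hodge
index theorem. So $G^2<0$. An arbitrary non-zero combination is $G_+-G_-$ with
$G_\pm$ effective and without common components, and its square is at most
$G_+^2+G_-^2<0$.
\end{proof}

\begin{theorem}\label{bounded}
Fix a real number $b>K\cdot L/6$ and an integer $g_0$. There is a constant $d_0$
such that an $L$-negative curve $C$, in any fibre, has degree at most $d_0$ in
each of the following cases:
\begin{enumerate}
\item $L^2>0$.
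\item $L\cdot C\le-b$.
\item $K\cdot L>0$, and $C$ is irreducible of geometric genus at most $g_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C\subset X_s$ be $L$-negative, and put
\[
d=H\cdot C,\qquad k=\frac{d}{H\cdot L},\qquad \beta=-L\cdot C>0,\qquad v=C-kL.
\]
Then $v$ lies in $H^\perp\subset N^1(X_s)_\RR$, where the intersection form is
negative definite. Write $\|w\|=\sqrt{-w^2}$ for $w\in H^\perp$. Expanding $v^2$
gives
\begin{equation}\label{hodge}
-C^2=2k\beta+k^2L^2+\|v\|^2.
\end{equation}
Let $M$ be the norm of the orthogonal projection of $K$ to $H^\perp$. We have
$M^2=(K\cdot H)^2/H^2-K^2$, so $M$ is independent of $s$. By Cauchy--Schwarz,
\begin{equation}\label{schwarz}
|K\cdot C-kK\cdot L|=|K\cdot v|\le M\|v\|.
\end{equation}

By Lemma~\ref{definite}, Proposition~\ref{uniform} applies to each component
$C_i$ of $C$, and there are at most $b_2$ of these. Distinct components meet
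non-negatively, so
\[
-3C^2\le-3\sum_iC_i^2\le K\cdot C+c\sum_i\sqrt{H\cdot C_i}
\le K\cdot C+c\sqrt{b_2d}.
\]
Substituting \eqref{hodge} and \eqref{schwarz}, and using
$M\|v\|-3\|v\|^2\le M^2/12$, we find
\begin{equation}\label{key}
3k^2L^2+k(6\beta-K\cdot L)\le\frac{M^2}{12}+c\sqrt{b_2d}.
\end{equation}
Recall that $k$ is a fixed positive multiple of $d$. In case (1) the left hand
side of \eqref{key} is at least $3k^2L^2-kK\cdot L$. In case (2) it is at least
$k(6b-K\cdot L)$, with $6b-K\cdot L>0$. Either way $d$ is bounded.

In case (3), choose $a>0$ with $aH-K$ relatively ample. Then \eqref{hodge} and
\eqref{adjunction} give $\|v\|^2\le-C^2\le K\cdot C+2\le ad+2$. By
\eqref{schwarz} and Proposition~\ref{uniform}(2),
\[
kK\cdot L\le K\cdot C+M\|v\|\le3g_0+c\sqrt d+M\sqrt{ad+2}.
\]
As $K\cdot L>0$, this bounds $d$.
\end{proof}

\begin{lemma}\label{closed}
For any $d_0$, the set $Z(d_0)$ of $s\in S$ such that $X_s$ contains an
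$L$-negative curve of degree at most $d_0$ is closed.
\end{lemma}

\begin{proof}
It is enough to consider irreducible curves. For such a curve $C$ of degree at
most $d_0$, with $a$ as above, we have $K\cdot C\le ad_0$ and $C^2\le d_0^2/H^2$.
So its arithmetic genus, which is non-negative, is bounded, and only finitely
many Hilbert polynomials occur. The relative Hilbert scheme for these
polynomials is proper over $S$, and the degree of $L$ on its members is locally
constant. Let $Z$ be the image in $S$ of the part where this degree is negative.
Then $Z$ is closed and contains $Z(d_0)$. Conversely, if $s\in Z$ then $X_s$
carries an effective $1$-cycle of degree at most $d_0$ on which $L$ is negative.
One of its components is $L$-negative, so $s\in Z(d_0)$.
\end{proof}

\begin{corollary}\label{realcase}
For each $b>\max(0,K\cdot L/6)$ there is an open set $U\subset S$ containing the
nef locus of $L$, such that $L\cdot C>-b$ for all $s\in U$ and all reduced curves
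$C\subset X_s$.
\end{corollary}

\begin{proof}
Take $d_0$ from Theorem~\ref{bounded} and let $U=S\setminus Z(d_0)$. This is
open by Lemma~\ref{closed} and contains the nef locus. Suppose $C\subset X_s$ is
reduced with $L\cdot C\le-b$. Removing the components on which $L$ is
non-negative leaves an $L$-negative curve $C'$ with $L\cdot C'\le-b$. So
$s\in Z(d_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that the nef locus is non-empty, so that $L^2\ge0$ and
$L\cdot H\ge0$. If $L\cdot H=0$ then $L$ is numerically trivial on every fibre,
by the Hodge index theorem, and there is nothing to prove. So we may assume
\eqref{positive}.

If $L^2=0$ and $p(L)\le3$ then $K\cdot L=2p(L)-2\le4$, and we may take $b=1$ in
Theorem~\ref{bounded}. Because $L$ is a line bundle, every $L$-negative curve
satisfies $L\cdot C\le-1$. Hence all $L$-negative curves have degree at most
some $d_0$. When $L^2>0$ the same holds by Theorem~\ref{bounded}(1). In both
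cases the nef locus equals $S\setminus Z(d_0)$, which is open by
Lemma~\ref{closed}.

Now let $L^2=0$ and $p(L)\ge4$. Let $b$ be the least integer greater than
$K\cdot L/6=(p(L)-1)/3$, let $d_0$ be given by Theorem~\ref{bounded} for $b$ and
$g_0$, and put $U=S\setminus Z(d_0)$. As in Corollary~\ref{realcase}, reduced
curves over $U$ satisfy $L\cdot C>-b$, which gives (1) since $L\cdot C$ is an
integer. Part (2) follows from Theorem~\ref{bounded}(3).
\end{proof}

\begin{remark}
Both integrality and characteristic zero are needed for openness. The real class
of \cite{Le}, Theorem~1.2, has $L^2=K\cdot L=0$, and is negative on curves of
unbounded degree. So the strict inequality $b>K\cdot L/6$ in
Theorem~\ref{bounded} cannot be relaxed when $K\cdot L=0$. In characteristic
two, Monsky's plane quartics \cite{Mo} carry a family of rank two bundles of
degree zero which are strongly semistable precisely when the parameter is
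transcendental over $\mathbb{F}_2$, cf.\ \cite{La15}. On the associated ruled
surfaces $L=\cO(1)$ has $L^2=0$ and $p(L)=3$, and its nef locus is not open.
\end{remark}

\begin{remark}\label{obstacle}
Suppose the nef locus of a line bundle $L$ is not open. By Lemma~\ref{closed} and
\eqref{hodge}, the fibres then contain irreducible curves of unbounded degree
with $-C^2\ge2(H\cdot C)/(H\cdot L)$. So an estimate $-C^2\le o(H\cdot C)$,
uniform in the family, would remove the restriction on the genus. We do not know
whether such an estimate holds.
\end{remark}

\section{Nagata's inequality on an open set}

Let $S\subset(\PP^2)^r$ be the space of $r$-tuples of distinct points, and
$\cX\to S$ the family of blowups of the plane at these points. Write $\ell$ for
the class of a line and $E_1,\dots,E_r$ for the exceptional classes. Put
\[
L=\sqrt r\,\ell-\sum_iE_i,\qquad\text{so that}\qquad
L^2=0,\quad K\cdot L=r-3\sqrt r.
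\]
The strict transform $C$ of a plane curve of degree $d$ with multiplicities $m_i$
has $L\cdot C=\sqrt r\,d-\sum m_i$. Since $L\cdot E_i=1$, the class $L$ is nef on
$X_s$ exactly when all plane curves satisfy $\sum m_i\le\sqrt r\,d$.

\begin{proof}[Proof of Theorem~\ref{sixteen}]
For $r=16$ the class $L$ is a line bundle of genus three, so its nef locus is
open by Theorem~\ref{main}. It is non-empty: if the points lie on a smooth
quartic, then $L$ is the class of an irreducible curve of square zero.

For the degree bound, let $C$ be the strict transform of an irreducible curve of
degree $d\ge9000$ with $\beta=\sum m_i-4d\ge1$. In the notation of
\S\ref{negativesection} we have $K^2=-7$, $c_2=19$, $\delta=64$, and
\[
\gamma=d+\beta,\qquad
n=\sum m_i^2-d^2\ge\frac{(4d+\beta)^2}{16}-d^2\ge\frac{d\beta}2 .
\]
Thus $\gamma-n+2\le d/2+3$. Let $q=\lceil\sqrt{d/2+3}\,\rceil+1$. By
\eqref{adjunction} all multiplicities of $C$ are at most $q$. Note that
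$d/2\le q^2\le d$.

We have $(K+C/q)\cdot\ell=d/q-3>0$. Since $n\le\gamma+2\le q\gamma$, also
\[
\Big(K+\frac Cq\Big)^2=-7+\frac{2\gamma}q-\frac n{q^2}
\ge-7+\frac\gamma q\ge-7+\sqrt d>0.
\]
So $K+C/q$ is big, and \eqref{first} gives
\[
\Big(3-\frac1q\Big)\frac{d\beta}2-\beta\le d+64q.
\]
The left hand side increases with $\beta$, so the inequality holds with $\beta$
replaced by $1$. Using $d/(2q)\le q$ we obtain
\[
\frac d2\le1+65q\le131+65\sqrt{\frac d2+3}.
\]
At $d=9000$ the left hand side is $4500$ and the right hand side is less than
$4494$. Beyond this point the left hand side has the larger derivative. This is
a contradiction.
\end{proof}

For other numbers of points we get Nagata's inequality on an open set up to an
additive constant.

\begin{corollary}
Let $r\ge10$, and suppose that for one configuration of $r$ distinct points all
plane curves satisfy $\sum m_i\le\sqrt r\,d$. Then for each $\eta>0$ there is a
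non-empty open set of configurations for which all reduced plane curves satisfy
\[
\sum m_i<\sqrt r\,d+\frac{r-3\sqrt r}{6}+\eta .
\]
\end{corollary}

\begin{proof}
The class $L$ is nef and non-zero on one fibre, so \eqref{positive} holds. Apply
Corollary~\ref{realcase} with $b=K\cdot L/6+\eta$.
\end{proof}

The hypothesis holds when $r$ is a square \cite{Na}. A proof of it for all
$r\ge10$ is given in the recent preprint \cite{OAI}.

\section{Finiteness of Seshadri constants}

\begin{proof}[Proof of Theorem~\ref{seshadri}]
(1) Let $S=\cY$, and let $\cX\to S$ be the blowup of $\cY\times_T\cY$ along the
diagonal, with exceptional divisor $E$. The fibre over $y\in Y_t$ is the blowup
of $Y_t$ at $y$. We write $A$ also for its pullback to $\cX$ from the other
factor. Choose $N\ge2$ such that $H=NA-E$ and $H-A$ are relatively ample, and
put $L=A-eE$. Then
\[
L^2=0,\qquad L\cdot H=Ne^2-e>0,\qquad K_{\cX/S}\cdot L=K_{\cY/T}\cdot A+e\le4.
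\]
By Theorem~\ref{bounded}(2) with $b=1$, all $L$-negative curves have degree at
most some $d_0$.

One always has $\varepsilon(A,y)\le\sqrt{A^2}=e$. If the inequality is strict,
then $\varepsilon(A,y)$ is the infimum of $A\cdot C/E\cdot C$ over the
irreducible $L$-negative curves $C\subset X_y$. For these,
\[
0<A\cdot C\le H\cdot C\le d_0,\qquad 0<E\cdot C\le NA\cdot C.
\]
So only finitely many ratios occur.

(2) Take $T$ to be a point and $e=1$ in the construction above. The condition
$p(A)\le3$ says that $K_Y\cdot A\le3$, so $p(L)\le3$. The set of $y$ with
$\varepsilon(A,y)<1$ is the complement of the nef locus of $L$, hence closed by
Theorem~\ref{main}. It is countable by the theorem of Ein and Lazarsfeld
\cite{EL} recalled in the introduction. So it is finite.

(3) As $\varepsilon(K_Y,y)>0$, every irreducible curve $\Gamma$ through $y$ has
$d=K_Y\cdot\Gamma\ge1$. It suffices to show that if $m=\mult_y\Gamma>d$ then
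$m=d+1\le72$. Let $C$ be the strict transform of $\Gamma$ on the blowup $X$ of
$Y$ at $y$. By the Hodge index theorem on $Y$,
\[
\gamma=d+m\ge3,\qquad n=m^2-\Gamma^2\ge m^2-\frac{d^2}{K_Y^2}\ge(m-d)\gamma.
\]
Since $n\le\gamma+2$, we get $m=d+1$. If $K_Y^2\ge2$ then $n\ge\gamma+d^2/2$, so
$d\le2$ and $m\le3$. This much is in \cite{BS}.

Suppose $K_Y^2=1$. Noether's inequality gives $p_g(Y)\le2$, so
$\chi(\cO_X)\le3$. As $K_X^2=0$, Noether's formula gives
$\delta=36\chi(\cO_X)\le108$. We have $n\ge\gamma$, so by \eqref{adjunction} the
multiplicities of $C$ are at most $2$. The class $K_X+C/2$ is big because $K_X$
is. Now \eqref{first} with $q=2$ reads $\frac52n\le\gamma+2\delta$, whence
$\frac32\gamma\le216$. So $2m-1=\gamma\le144$, and $m\le72$.
\end{proof}

\end{document}
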